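\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntt}[thm]{Notation}
\numberwithin{equation}{thm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\W}{W_{\geq -1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lc}{lc}
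\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Vir}{Vir}

\title[Rigidity of enveloping algebras of vector fields]{Isomorphisms, automorphisms, and birational rigidity of enveloping algebras of vector fields on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be an infinite-dimensional Lie algebra of vector fields on a smooth affine curve over an algebraically closed field $\kk$ of characteristic 0. In the first part of the paper, we determine the derivations and the automorphisms of the enveloping algebra $U(L)$. Unless $L$ is the one-sided Witt algebra, we show that $L \oplus \kk$ is the only Lie subalgebra of $U(L)$ which contains $\kk$, has subquadratic growth, and generates $U(L)$. In particular, $U(L)$ then determines $L$ among all Lie algebras. We also find the automorphism groups of the enveloping algebras of the one-sided Witt algebra and of the Virasoro algebra.

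In the second part, we solve the Gelfand--Kirillov classification problem for these Lie algebras: two of them have isomorphic enveloping skew fields if and only if they are isomorphic. For example, a smooth affine curve is determined by the enveloping skew field of its Lie algebra of vector fields.
\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $\kk$ of characteristic 0. Homomorphisms and derivations are $\kk$-linear, and curves are irreducible.

How much of a Lie algebra $L$ can be recovered from the associative algebra $U(L)$, or from its skew field of fractions $D(L)$? The first question is the classical isomorphism problem for enveloping algebras (see \cite{CPRW}). The second goes back to Gelfand and Kirillov \cite{GK}, who predicted that $D(L)$ retains only the dimension and the index of $L$ when $L$ is finite-dimensional and algebraic. Their prediction holds for solvable Lie algebras \cite{BGR, Joseph1, McConnell}, although not in general \cite{AOV, Premet}. Even $U(L)$ need not single out the subspace $L \oplus \kk$: for instance, $U(\mathfrak{sl}_2)$ has wild automorphisms \cite{Joseph2}.

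In this paper, we consider these questions for infinite-dimensional subalgebras of \emph{Krichever--Novikov algebras} $\Vect(C) = \Der(\kk[C])$, where $C$ is a smooth affine curve. The basic examples are the \emph{Witt algebra} $W = \kk[t,t^{-1}]\del$, the \emph{one-sided Witt algebra} $\W = \kk[t]\del$, and the subalgebras $\W(f) = f\W$, where $\del = \frac{d}{dt}$. By \cite{BellBuzaglo, BI}, each Lie algebra $L$ in this class embeds with finite codimension in some Krichever--Novikov algebra. The algebra $U(L)$ is not noetherian \cite{SW, BI}, but it has subexponential growth, so it is an Ore domain and $D(L)$ exists.

At the level of Lie algebras, this class is known to be rigid. The curve $C$ is determined by $\Vect(C)$ \cite{Grabowski, Siebert}, and Buzaglo \cite{Buzaglo} proved that derivations and isomorphisms of finite codimension subalgebras of $\W$ and $W$ all come from the ambient algebra. Our main result says that nothing is lost on passing to the skew field.

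\begin{thm}[Theorem \ref{thm:skew}]\label{thm:intro skew}
Let $L$ and $L'$ be infinite-dimensional subalgebras of Krichever--Novikov algebras. Then $D(L) \cong D(L')$ if and only if $L \cong L'$.

In particular, for smooth affine curves $C$ and $C'$, we have $D(\Vect(C)) \cong D(\Vect(C'))$ if and only if $C \cong C'$.
\end{thm}

Thus these skew fields have as many moduli as punctured curves do. Combining Theorem \ref{thm:intro skew} with \cite{Buzaglo}, we also find that $D(\W(f))$ determines the divisor of $f$ up to an affine change of coordinates, although $\W(f)$ is residually solvable for non-constant $f$.

For the enveloping algebra itself, we can locate $L$ intrinsically.

\begin{thm}[Theorem \ref{thm:enveloping}]\label{thm:intro enveloping}
Let $L \not\cong \W$ be an infinite-dimensional subalgebra of a Krichever--Novikov algebra. Then $L \oplus \kk$ is the only Lie subalgebra of $U(L)$ which contains $\kk$, has subquadratic growth, and generates $U(L)$. Consequently, every Lie algebra $\g$ with $U(\g) \cong U(L)$ is isomorphic to $L$, and
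$$\Aut(U(L)) = (L/[L,L])^* \rtimes \Aut(L).$$
\end{thm}

The same method shows that $\Aut(U(\Vir)) = \Aut(\Vir)$ for the Virasoro algebra (Corollary \ref{cor:Virasoro}). The one-sided Witt algebra is a real exception, since $\exp(\ad_{q(\del)})$ is an automorphism of $U(\W)$ for every polynomial $q$. We prove that these maps and the scalings generate $\Aut(U(\W))$ (Theorem \ref{thm:one-sided}). The infinitesimal version of Theorem \ref{thm:intro enveloping} has no exception.

\begin{thm}[Theorem \ref{thm:derivations}]\label{thm:intro derivations}
Let $L$ be an infinite-dimensional subalgebra of a Krichever--Novikov algebra. Then
$$\Der(U(L))/\Inn(U(L)) \cong (L/[L,L])^* \oplus H^1(L;L).$$
\end{thm}

We now outline the proofs. Let $\g \subseteq D(L)$ be a Lie subalgebra of subquadratic growth which generates $D(L)$. The symbol of an element of $\g$ is a rational function $f$ on $L^*$, and its differential $df$ is a vector field on the curve with coefficients in the function field $K$ of $L^*$. Suppose that two such differentials have the same positive degree at a puncture, with leading coefficients $c$ and $c'$. Repeated brackets against an element of much higher degree produce all the monomials $c^i (c')^j$, so subquadratic growth forces $c/c'$ to be constant.

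The difficulty is that the variables of high degree may be hidden in lower order terms of elements of $\g$. In Section \ref{sec:small}, we expose them by changing the filtration on $D(L)$. It follows that the symbols of $\g$ are algebraically independent, which gives Theorem \ref{thm:intro enveloping} in Section \ref{sec:enveloping}.

For the skew field, we must also exclude nonlinear birational changes of variables. In Section \ref{sec:Poisson}, we observe that the Hessians of the symbols give a derivation of $\gr(L)$ with values in its tensor square. Such derivations are computed in Section \ref{sec:derivations}, starting from Buzaglo's computation of $\Der(W_{\geq n},W)$. Theorem \ref{thm:intro skew} is proved in Section \ref{sec:skew}, and Section \ref{sec:one-sided} deals with $\W$.

Several of our tools have a long history. The use of symbols in enveloping skew fields goes back to \cite{Cohn, GK}, and the use of varying weights and locally finite elements to \cite{Dixmier}. Arguments with the variable of highest index were used for ideals of $U(W)$ in \cite{IS}. A cohomology vanishing theorem generalising the result we use from \cite{Buzaglo} appears in \cite[Theorem A]{Mathieu}.

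\section{Degrees of vector fields}\label{sec:degrees}

We start by fixing notation. Let $e_n = t^{n+1}\del \in W$, so that $[e_m,e_n] = (n-m)e_{m+n}$, and let $W_{\geq n}$ be the span of the $e_m$ with $m \geq n$. Every infinite-dimensional subalgebra of a Krichever--Novikov algebra is isomorphic to a subalgebra of finite codimension of a Krichever--Novikov algebra \cite[Theorem 1.1]{BI}. We therefore fix a smooth affine curve $C$ and a subalgebra $L \subseteq \Vect(C)$ of finite codimension. Let $\overline{C}$ be the smooth completion of $C$, and let $P = \overline{C} \setminus C$ be the set of punctures.

\begin{dfn}
For $p \in P$, choose a rational function $t_p$ with a simple pole at $p$. Let $W^{(p)}$ be the copy of $W$ with basis $e_n^{(p)} = t_p^{n+1}\frac{d}{dt_p}$. A nonzero $x \in L$ has an expansion $x = \sum_{n \leq N} \lambda_n e_n^{(p)}$ with $\lambda_N \neq 0$. We write $\delta_p(x) = N$ and $\lc_p(x) = \lambda_N$, and we set $\delta_p(0) = -\infty$. Finally, let
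$$\delta(x) = \max_{p \in P}\delta_p(x), \qquad L(n) = \{x \in L \mid \delta(x) \leq n\}, \qquad G = \bigoplus_{n \in \ZZ} L(n)/L(n-1).$$
\end{dfn}

Since $1 - \delta_p(x)$ is the order of vanishing of $x$ at $p$, the spaces $L(n)$ are finite-dimensional, and they are zero for $n \leq -2$. Taking leading terms embeds the graded Lie algebra $G$ in $\WW \coloneqq \bigoplus_{p \in P} W^{(p)}$.

\begin{lem}\label{lem:graded}
There exists $n_0 \geq 1$ such that $G_n = \WW_n$ for all $n \geq n_0$. Consequently, $G_n = \sum_{0 < i < n}[G_i,G_{n-i}]$ for large $n$, and $L$ is finitely generated of linear growth.
\end{lem}
\begin{proof}
For $\Vect(C)$, the first statement follows from the Riemann--Roch theorem. The codimension of $L(n)$ in $\Vect(C)(n)$ is non-decreasing and bounded, hence eventually constant, so the statement also holds for $L$. The rest follows from the formula for the bracket of $W$.
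\end{proof}

Our arguments depend on the subalgebra $L(0)$ of vector fields vanishing at every puncture.

\begin{lem}\label{lem:types}
After choosing a coordinate on $C$ in the last two cases, one of the following holds.
\begin{enumerate}
\item[(I)] $L(0) = 0$.
\item[(II)] $L(0) = \kk e_0$, and either $L = W$, or $L \subseteq W_{\geq 0}$ is spanned by $e_0$ and all but finitely many of the $e_n$ with $n \geq 1$.
\item[(III)] $L(0) = \kk\del \oplus \kk e_0$ and $L = \W$.
\end{enumerate}
\end{lem}
\begin{proof}
If $L(0) \neq 0$, then $\overline{C}$ has a nonzero regular vector field vanishing on $P$, so $C$ is $\Aa^1$ or $\Aa^1 \setminus \{0\}$. If $C = \Aa^1$ and $\del \in L$, then applying powers of $\ad_\del$ to elements of large degree gives $L = \W$. Otherwise, we may assume that $L(0) = \kk e_0$, so $L$ is spanned by some of the $e_n$. When $C = \Aa^1 \setminus \{0\}$, it contains $[e_{-N},e_{n+N}]$ for every $n$ and all large $N$, so $L = W$.
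\end{proof}

We refer to these cases as the \emph{type} of $L$. Only countably many Lie algebras are not of type I.

\section{Derivations of enveloping algebras}\label{sec:derivations}

The goal of this section is to prove the following result. Proposition \ref{prop:tensor}, on which it rests, will be needed again in Section \ref{sec:Poisson}.

\begin{thm}\label{thm:derivations}
We have $H^1(L;L^{\otimes r}) = 0$ for all $r \geq 2$. Consequently,
$$\Der(U(L))/\Inn(U(L)) \cong (L/[L,L])^* \oplus H^1(L;L).$$
\end{thm}

Our starting point is a theorem of Buzaglo.

\begin{prop}[{\cite[Proposition 1.10]{Buzaglo}}]\label{prop:Buzaglo}
For $n \in \NN$, every derivation $W_{\geq n} \to W$ is inner.
\end{prop}

We also need to consider infinite sums of tensors. A homogeneous element of $\WW$ can be applied to a formal sum in $\prod_{i \in \ZZ} \WW_i \otimes \WW_{s-i}$, because only two components contribute to each component of the result.

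\begin{lem}\label{lem:invariants}
Let $A = \WW_{\geq n}$, where $n \geq 1$.
\begin{enumerate}
\item Every derivation $A \to \WW$ is inner.
\item For $s \in \ZZ$, no nonzero element of $\prod_{i \in \ZZ} \WW_i \otimes \WW_{s-i}$ is annihilated by $A$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $c \colon A \to W^{(p)}$ be a derivation. By Proposition \ref{prop:Buzaglo}, we may assume that $c$ vanishes on $W^{(p)}_{\geq n}$. If $y$ belongs to another summand of $A$, then $c(y)$ is annihilated by $W^{(p)}_{\geq n}$, so $c(y) = 0$.

(2) It suffices to consider a sum $\sum_i \lambda_i e_i^{(p)} \otimes e_{s-i}^{(q)}$ annihilated by $e_N^{(p)}$ for all $N \geq n$. If $p \neq q$, then $(i-N)\lambda_i = 0$ for all such $N$, so $\lambda_i = 0$. If $p = q$, then
$$(i-2N)\lambda_{i-N} + (s-i-N)\lambda_i = 0 \qquad (i \in \ZZ,\ N \geq n).$$
Taking $i = 2N$ shows that $\lambda_i = 0$ for all large even $i$. Given $j \in \ZZ$, we now take $N$ large with $i = j+N$ even, and get $(j-N)\lambda_j = 0$.
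\end{proof}

\begin{prop}\label{prop:tensor}
Let $r \geq 2$, and let $G'$ be either $G$ or $G_{\geq 1}$. If $c \colon G' \to G^{\otimes r}$ is a graded derivation of degree $s$, then there exists $Q \in (G^{\otimes r})_s$ such that $c(x) = x \cdot Q$ for all $x \in G'$.
\end{prop}
\begin{proof}
Let $A = G_{\geq n_0} = \WW_{\geq n_0}$ and $M = G^{\otimes (r-1)}$, and regard $c$ as a derivation $A \to \WW \otimes M$. The grading of $M$ is bounded below and has finite-dimensional components. If $b$ is minimal such that $c$ has a nonzero component in $\WW \otimes M_b$, then this component is a derivation for the trivial action on $M_b$, since $A$ raises degrees. By Lemma \ref{lem:invariants}(1), we can remove it by subtracting the inner derivation given by an element of $\WW_{s-b} \otimes M_b$.

Continuing in this way, we obtain a formal sum $\eta$ of tensors of degree $s$, with all factors but the first in $G$, such that $c(x) = x \cdot \eta$ for $x \in A$. In the same way, we obtain such a sum $\eta'$ with all factors but the second in $G$.

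The difference $\eta - \eta'$ is annihilated by $A$. If it were nonzero, its part of lowest total degree in the last $r-2$ factors would contradict Lemma \ref{lem:invariants}(2). Hence $\eta = \eta'$ has all its factors in $G$. It is therefore a finite sum, which we call $Q$.

Finally, the derivation $c'(x) = c(x) - x \cdot Q$ vanishes on $A$. For homogeneous $x \in G'$ we have $[G_{>n_0},x] \subseteq A$, so $G_{>n_0}$ annihilates $c'(x)$. As in the previous paragraph, this implies that $c'(x) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:derivations}]
Extend $\delta$ to $L^{\otimes r}$ using the tensor product filtration, and let $c \colon L \to L^{\otimes r}$ be a nonzero derivation. By Lemma \ref{lem:graded}, we have $L(n) = L(n-1) + \sum_{0<i<n}[L(i),L(n-i)]$ for large $n$. It follows by induction that $\delta(c(x)) - \delta(x)$ is bounded above for $x \neq 0$. Let $s$ be its maximum.

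Then $c$ induces a nonzero graded derivation $G \to G^{\otimes r}$ of degree $s$. By Proposition \ref{prop:tensor}, it is given by a nonzero element of $(G^{\otimes r})_s$, so $s \geq -r$. Subtracting the inner derivation given by a lift of this element lowers $s$. After finitely many steps we reach zero, so $c$ is inner.

For the last statement, recall that $\Der(U(L))/\Inn(U(L)) \cong H^1(L;U(L))$ for the adjoint action, and that $U(L) \cong \bigoplus_{r \geq 0} S^r(L)$ as a module. Since $L$ is finitely generated, $H^1(L;-)$ commutes with this direct sum. Each $S^r(L)$ is a summand of $L^{\otimes r}$, so only $r = 0$ and $r = 1$ contribute.
\end{proof}

\begin{rem}
By \cite{Buzaglo}, it follows that all derivations of $U(W)$ and $U(\W)$ are inner, and that the space of outer derivations of $U(\W(f))$ has dimension $2\deg(f) - m$, where $m$ is the number of distinct roots of $f$.
\end{rem}

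\section{Generating subalgebras of subquadratic growth}\label{sec:small}

We now turn to the central argument of the paper. In order to cover the Virasoro algebra, we allow a twist by a 2-cocycle $\omega \colon \Lambda^2 L \to \kk$, which may be zero.

\begin{ntt}
Let $U = U_\omega(L)$ be the quotient of the tensor algebra of $L$ by the relations $xy - yx = [x,y] + \omega(x,y)$. For the usual filtration, $\gr(U)$ is the Poisson algebra $S(L)$. Let $K$ be the field of fractions of $S(L)$, and let $\Omega = K \otimes L$ be its module of differentials, where $dx = 1 \otimes x$ for $x \in L$.

Elements of $\Omega$ can be expanded at the punctures with coefficients in $K$, which defines $\delta_p$, $\delta$, and $\lc_p$ on $\Omega$. For $f \in K$, we abbreviate $\delta_p(df)$, $\delta(df)$, and $\lc_p(df)$ to $\delta_p(f)$, $\delta(f)$, and $\lc_p(f)$. For a subspace $\fs \subseteq K$, we let $\fs(n) = \{f \in \fs \mid \delta(f) \leq n\}$.
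\end{ntt}

A Lie algebra has \emph{subquadratic growth} if, for each finite subset, the brackets of length at most $n$ in its elements span a space of dimension $o(n^2)$. Finitely generated subalgebras of the enveloping algebra of such a Lie algebra have subexponential growth \cite{Smith}. A domain with no free subalgebra of rank two is an Ore domain \cite{Jategaonkar}. Hence any domain generated by a Lie subalgebra of subquadratic growth is an Ore domain. In particular, $U$ has a skew field of fractions $D$.

The usual degree on $U$ extends to $D$ by $w(b^{-1}a) = w(a) - w(b)$. We call $w(u)$ the \emph{order} of $u$. The \emph{symbol} of a nonzero element $b^{-1}a$ is $\sigma(b^{-1}a) = \sigma(a)/\sigma(b) \in K$, where $\sigma(a),\sigma(b) \in S(L)$ are the leading forms. We have $w([u,u']) \leq w(u) + w(u') - 1$. Equality holds exactly when $\{\sigma(u),\sigma(u')\} \neq 0$, and then this Poisson bracket is $\sigma([u,u'])$.

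\begin{dfn}
A \emph{small generating subalgebra} is a Lie subalgebra $\g \subseteq D$ which contains $\kk$, has subquadratic growth, and generates $D$ as a skew field. Its \emph{symbol algebra} is the span $\fs \subseteq K$ of the symbols of its elements. This is a Lie algebra under the Poisson bracket, graded by order.

A subspace $\fs \subseteq K$ is \emph{aligned} if $\lc_p(f)/\lc_p(f') \in \kk$ whenever $p \in P$ and $f,f' \in \fs$ satisfy $\delta_p(f) = \delta_p(f') > 0$.
\end{dfn}

For the rest of this section, $\g$ is a small generating subalgebra with symbol algebra $\fs$, and $R$ is the subring of $D$ generated by $\g$. As noted above, $R$ is an Ore domain, so $D$ is its skew field of fractions.

\begin{thm}\label{thm:symbols}
The symbol algebra $\fs$ is aligned. Suppose in addition that $L$ is of type I or II, or that $\fs(0) \subseteq L \oplus \kk$. Then the symbols of all elements of $R$ lie in $\kk[\fs]$, and the map
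\begin{equation}\label{eq:d}
K \otimes (\fs/\kk) \to \Omega, \qquad a \otimes f \mapsto a\,df
\end{equation}
is bijective.
\end{thm}

To prove that $\fs$ is aligned, we use filtrations which favour the variables of high degree. Fix $p \in P$. By Gaussian elimination, $L$ has a basis $\{x_n \mid n \in \Gamma\}$ with $\delta_p(x_n) = n$ and $\lc_p(x_n) = 1$, where $\Gamma \subseteq \ZZ$ contains all large integers. Then
$$[x_m,x_n] \in (n-m)x_{m+n} + \sum_{j < m+n} \kk x_j \qquad (m \neq n).$$
For $f \in K = \kk(x_n \mid n \in \Gamma)$, the number $\delta_p(f)$ is the largest index $N$ with $\del f/\del x_N \neq 0$, and $\lc_p(f) = \del f/\del x_N$.

\begin{dfn}
For an integer $B \geq 1$, give $x_n$ the weight
$$v(x_n) = B + \max(B,n).$$
For nonzero $a \in U$, let $v(a)$ be the largest weight of an ordered monomial appearing in $a$, and let $\sigma_v(a) \in S(L)$ be the sum of the terms of this weight.
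\end{dfn}

Since $\max(B,m+n) \leq \max(B,m) + \max(B,n)$, reordering a monomial only creates terms whose weight is smaller by at least $B$. Hence $v$ defines a filtration on $U$ whose associated graded ring is the polynomial ring $S(L)$. As before, $v$ and $\sigma_v$ extend to $D$, and for $u,u' \in D$ we have
\begin{equation}\label{eq:bounds}
v([u,u']) \leq v(u) + v(u') - B, \qquad v([x_m,u]) \leq v(u) + \max(m,0).
\end{equation}
Indeed, both inequalities hold on generators, and they pass to $U$ and $D$ by the Leibniz rule. For any fixed nonzero $u \in D$ and all large $B$, we have
\begin{equation}\label{eq:large B}
v(u) = 2Bw(u), \qquad \sigma_v(u) = \sigma(u),
\end{equation}
since a numerator and a denominator of $u$ involve only finitely many variables.

Suppose $\theta$ is a derivation of $D$ with $v(\theta(u)) \leq v(u) + \rho$ for all $u$. We then say that $\theta$ has \emph{$v$-degree at most $\rho$}. It induces a derivation $\overline{\theta}$ of $K$, its \emph{leading derivation in degree $\rho$}, such that $\overline{\theta}(\sigma_v(u))$ is $\sigma_v(\theta(u))$ if $v(\theta(u)) = v(u) + \rho$, and is zero otherwise. We use the same terminology for $w$. For example, if $N \in \Gamma$ and $0 < N < B$, the leading derivation of $\ad_{x_N}$ in degree $N$ is
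$$\theta_N = \sum_{n \geq B} (n-N)\,x_{n+N}\frac{\del}{\del x_n}.$$
The next lemma shows that an arbitrary element of $D$ behaves like a multiple of its highest variable.

\begin{lem}\label{lem:leading}
Let $u \in D$ have symbol $f$, and suppose that $N \coloneqq \delta_p(f) > 0$. For all large $B$, the derivation $\ad_u$ has $v$-degree at most $2B(w(u)-1) + N$, and its leading derivation in this degree is $\lc_p(f)\theta_N$.
\end{lem}
\begin{proof}
Write $u = b^{-1}a$ with $a,b \in U$, and let $I$ be the finite set of indices of the variables in the ordered monomials of $a$ and $b$. For $i \in I$, let $a_i,b_i \in U$ be obtained by formally differentiating these monomials with respect to $x_i$, and set $z_i = b^{-1}(a_i - b_iu)$. Then $w(z_i) \leq w(u) - 1$. By the quotient rule, equality holds if and only if $\del f/\del x_i \neq 0$, in which case $\sigma(z_i) = \del f/\del x_i$. Take $B > \max(I)$ so large that \eqref{eq:large B} holds for $a$, $b$, $u$, and all the nonzero $z_i$.

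Let $y \in D$ be nonzero. Since $a = bu$, we have
$$b[u,y] = [a,y] - [b,y]u.$$
Expand the right-hand side by the Leibniz rule, and move each factor $[x_i,y]$ to the far right. By \eqref{eq:bounds} and the fact that $\max(i,0) < B$, the resulting errors have $v$-degree strictly less than $2B(w(a)-1) + v(y)$. Therefore,
$$[u,y] = \sum_{i \in I} z_i[x_i,y] + \varepsilon, \qquad \text{where } v(\varepsilon) < \kappa \coloneqq 2B(w(u)-1) + v(y).$$
If $i > N$, then $w(z_i) \leq w(u) - 2$, so the $i$th summand has $v$-degree at most $\kappa - 2B + i < \kappa$. If $i < N$, it has $v$-degree at most $\kappa + \max(i,0) < \kappa + N$. The only contribution in degree $\kappa + N$ thus comes from $z_N[x_N,y]$, and it equals $\lc_p(f)\theta_N(\sigma_v(y))$.
\end{proof}

We use the assumption that $\g$ generates $D$ through the following lemma.

\begin{lem}\label{lem:slow}
Let $\theta$ be a derivation of $D$ of $v$-degree at most $\rho$ with $\theta(\g) \subseteq \g$. Suppose that its leading derivation $\overline{\theta}$ in degree $\rho$ annihilates $\sigma_v(y)$ for all nonzero $y \in \g$. Then for every nonzero $u \in D$, the symbol $\sigma_v(u)$ is a quotient of two elements of $K$ annihilated by a power of $\overline{\theta}$. The same holds with $w$ in place of $v$.
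\end{lem}
\begin{proof}
By hypothesis, $v(\theta(y)) \leq v(y) + \rho - 1$ for $y \in \g$. As $\theta(\g) \subseteq \g$, we get $v(\theta^j(y)) \leq v(y) + j(\rho-1)$ for all $j$. By the Leibniz rule, $v(\theta^j(r)) - j(\rho-1)$ is then bounded above for each nonzero $r \in R$. If no power of $\overline{\theta}$ annihilated $\sigma_v(r)$, we would instead have $v(\theta^j(r)) = v(r) + j\rho$ for all $j$. The lemma follows, since $D$ is the skew field of fractions of $R$. The proof for $w$ is identical.
\end{proof}

\begin{prop}\label{prop:aligned}
The symbol algebra $\fs$ is aligned.
\end{prop}
\begin{proof}
Let $u,u' \in \g$ have symbols $f,f'$ with $\delta_p(f) = \delta_p(f') = N > 0$, and let $c = \lc_p(f)$ and $c' = \lc_p(f')$. It suffices to prove that $c/c' \in \kk$. Indeed, $f$ and $f'$ then have the same order, so the leading coefficient of any element of $\fs$ with $\delta_p > 0$ is that of one of its homogeneous components.

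Choose $B \in \Gamma$ with $B > N$ such that Lemma \ref{lem:leading} applies to $u$ and $u'$. Let $K_B = \kk(x_n \mid n < B)$. Then $c,c' \in K_B$, and $\theta_N$ annihilates $K_B$. On the other hand, if $g \in K \setminus K_B$ and $M = \delta_p(g)$, then the formula for $\theta_N$ shows that $\theta_N(g)$ has highest variable $x_{M+N}$, with coefficient $(M-N)\,\del g/\del x_M \neq 0$. Hence
\begin{equation}\label{eq:iterate}
\delta_p(\theta_N^j(g)) = \delta_p(g) + jN \qquad (g \in K \setminus K_B,\ j \in \NN).
\end{equation}
In particular, only elements of $K_B$ are annihilated by a power of $c\,\theta_N$. Since $x_B \notin K_B$, Lemma \ref{lem:slow} applied to $\ad_u$ gives an element $y \in \g$ such that $g \coloneqq \sigma_v(y) \notin K_B$.

By Lemma \ref{lem:leading}, for all $i,j \in \NN$ we have
$$\sigma_v\bigl(\ad_u^i \ad_{u'}^j(y)\bigr) = c^i (c')^j\,\theta_N^{i+j}(g).$$
The elements $\theta_N^j(g)$ are linearly independent over $K_B$, by \eqref{eq:iterate}. If $c/c' \notin \kk$, then $c/c'$ is transcendental over $\kk$, so all the displayed symbols are linearly independent over $\kk$. The elements $\ad_u^i \ad_{u'}^j(y)$ are then linearly independent as well, which contradicts subquadratic growth.
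\end{proof}

The point of being aligned is that leading terms cannot cancel.

\begin{lem}\label{lem:no cancellation}
Let $f_1,\ldots,f_r$ belong to an aligned subspace of $K$, let $a_1,\ldots,a_r \in K$ be linearly independent over $\kk$, and let $n \geq 0$. If $\delta(\sum_i a_i\,df_i) \leq n$, then $\delta(f_i) \leq n$ for all $i$.
\end{lem}
\begin{proof}
Otherwise, $N \coloneqq \max_i \delta_p(f_i) > n$ for some $p$. The coefficient of $e_N^{(p)}$ in $df_i$ has the form $\lambda_i c$, where $c \in K^*$ and the $\lambda_i \in \kk$ are not all zero. Its coefficient in $\sum_i a_i\,df_i$ is then $c\sum_i \lambda_i a_i \neq 0$, a contradiction.
\end{proof}

It remains to control $\fs(0)$. When $L$ is of type II, we write $E = \{e_0,-\} = \sum_n n e_n \frac{\del}{\del e_n}$.

\begin{lem}\label{lem:Euler}
Let $L$ be of type II, and let $g \in K^*$. If $E^2(g) = 0$, then $E(g) = 0$. If $E(g) = \mu g$ with $\mu \in \kk(e_0)$, then $\mu \in \ZZ$.
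\end{lem}
\begin{proof}
The embedding $K \to K((\tau))$ given by $e_n \mapsto \tau^n e_n$ fixes $\kk(e_0)$ and turns $E$ into $\tau\frac{d}{d\tau}$. Both statements follow by comparing coefficients.
\end{proof}

\begin{lem}\label{lem:degree zero}
If $L$ is of type II, then $\dim(\fs(0)/\kk) \leq 1$.
\end{lem}
\begin{proof}
The space $\fs(0) = \fs \cap \kk(e_0)$ is spanned by powers of $e_0$. Suppose it contains $e_0^i$ and $e_0^j$, where $i$ and $j$ are distinct and nonzero. For $g \in \fs$, taking Poisson brackets shows that $e_0^{i-1}E(g)$ and $e_0^{j-1}E(g)$ belong to $\fs$. If $E(g) \notin \kk(e_0)$, these two elements have the same positive degree at some puncture, and their leading coefficients have ratio $e_0^{i-j}$. This contradicts Proposition \ref{prop:aligned}. Thus $E(g) \in \kk(e_0)$, and so $E(g) = 0$ by Lemma \ref{lem:Euler}.

Now take $u \in \g$ with symbol $e_0^i$. For the filtration $w$, the leading derivation of $\ad_u$ in degree $i-1$ is $ie_0^{i-1}E$, and we have just shown that it annihilates $\fs$. By Lemmas \ref{lem:slow} and \ref{lem:Euler}, it follows that $E(e_n) = 0$ for all $e_n \in L$, which is absurd.
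\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symbols}]
The first statement is Proposition \ref{prop:aligned}. By Lemma \ref{lem:no cancellation}, the kernel of \eqref{eq:d} is contained in $K \otimes (\fs(0)/\kk)$. The map is injective on this subspace: in type I the subspace is zero, in type II we use Lemma \ref{lem:degree zero}, and if $\fs(0) \subseteq L \oplus \kk$ the claim is clear. Hence \eqref{eq:d} is injective. In particular, elements of $\fs$ which are linearly independent modulo $\kk$ are algebraically independent.

Let $r \in R$ be nonzero. By the Poincar\'e--Birkhoff--Witt theorem, $r$ is a linear combination of symmetrised products of elements of a finite-dimensional subspace $V \subseteq \g$ containing $\kk$. Choose a basis $1,y_1,\ldots,y_m$ of $V$ with linearly independent symbols. Then $r$ is a linear combination of symmetrised monomials in the $y_i$. The symbols of these are the corresponding monomials in the $\sigma(y_i)$, which are linearly independent. Therefore, no cancellation occurs and $\sigma(r) \in \kk[\fs]$.

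Since $D$ is the skew field of fractions of $R$, we conclude that $K = \kk(\fs)$, so \eqref{eq:d} is surjective.
\end{proof}

\section{Isomorphisms between enveloping algebras}\label{sec:enveloping}

We can now identify $L$ inside its enveloping algebra.

\begin{thm}\label{thm:enveloping}
Suppose $L \not\cong \W$. Then $L \oplus \kk$ is the only Lie subalgebra of $U_\omega(L)$ which contains $\kk$, has subquadratic growth, and generates $U_\omega(L)$.

Consequently, if $\g$ is any Lie algebra, then every isomorphism $U(\g) \to U(L)$ has the form $y \mapsto \alpha(y) + \lambda(y)$ on $\g$, where $\alpha \colon \g \to L$ is an isomorphism and $\lambda \in (\g/[\g,\g])^*$. In particular, $\Aut(U(L)) = (L/[L,L])^* \rtimes \Aut(L)$.
\end{thm}

We state the main step separately, since we will use it again for $\W$.

\begin{lem}\label{lem:polynomial}
Let $\g \subseteq U$ be a Lie subalgebra of subquadratic growth which contains $\kk$ and generates $U$, and let $\fs$ be its symbol algebra. If $L$ is of type I or II, or if $\fs(0) \subseteq L \oplus \kk$, then $\g = L \oplus \kk$.
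\end{lem}
\begin{proof}
By Theorem \ref{thm:symbols}, the graded subspace $\fs \subseteq S(L)$ generates $S(L)$, so it contains $L$. The injectivity of \eqref{eq:d} now forces $\fs = L \oplus \kk$. Thus all elements of $\g$ have order at most 1, and $\g = L \oplus \kk$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:enveloping}]
The first statement follows from Lemma \ref{lem:polynomial}. For the second, we only have to show that $\g$ has subquadratic growth, as the isomorphism then maps $\g \oplus \kk$ onto $L \oplus \kk$.

Filter $U(L)$ by giving $x \in L$ the weight $\max(1,\delta(x))$. Since the dimensions of the spaces $G_n$ are bounded, the usual estimate for the number of partitions shows that the $n$th term of this filtration has dimension $e^{O(\sqrt{n})}$. Now fix a finite subset of $\g$, and let $\ell(n)$ be the dimension of the span of its brackets of length at most $n$. The ordered monomials of degree at most $n$ in a basis of this span are linearly independent in $U(\g)$, and their images in $U(L)$ have weight $O(n^2)$. Hence
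$$\left(\frac{\ell(n)}{n}\right)^n \leq \binom{\ell(n)+n}{n} \leq e^{O(n)},$$
so $\ell(n) = O(n)$.
\end{proof}

Recall that $\Vir = W \oplus \kk z$, where $z$ is central and $[e_m,e_n] = (n-m)e_{m+n} + \omega(e_m,e_n)z$. Here $\omega(e_m,e_n)$ is $\frac{m^3-m}{12}$ if $m+n = 0$, and is zero otherwise. The automorphisms of $W$ are the maps $e_n \mapsto \epsilon a^n e_{\epsilon n}$ with $\epsilon = \pm 1$ and $a \in \kk^*$, and they all lift to $\Vir$ \cite{Bavula}.

\begin{cor}\label{cor:Virasoro}
We have $\Aut(U(\Vir)) = \Aut(\Vir)$.
\end{cor}
\begin{proof}
The algebra $U(\Vir)$ is free over $\kk[z]$, and $U(\Vir)/(z-\gamma) = U_{\gamma\omega}(W)$ for $\gamma \in \kk$. Each of these quotients has centre $\kk$, because $\{f,e_M\} \neq 0$ for non-constant $f \in S(W)$ and large $M$. Hence the centre of $U(\Vir)$ is $\kk[z]$.

An automorphism $\psi$ therefore permutes the ideals $(z-\gamma)$. By Theorem \ref{thm:enveloping}, we have $\psi(W) \subseteq \kk[z] \otimes (W \oplus \kk)$, and specialising $z$ to any $\gamma$ gives an automorphism of $W$ modulo scalars. After composing with an automorphism of $\Vir$, we may assume that $\epsilon = 1$ for infinitely many $\gamma$. Then
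$$\psi(e_n) = a_n(z)e_n + b_n(z), \qquad a_0 = 1, \qquad a_ma_n = a_{m+n}.$$
Thus $a_1$ is a unit of $\kk[z]$, and after rescaling we may assume that all $a_n = 1$. The relations of $\Vir$ now give $(n-m)b_{m+n} + \omega(e_m,e_n)(\psi(z) - z) = 0$ for all $m$ and $n$. It follows that all the $b_n$ vanish and that $\psi(z) = z$.
\end{proof}

\section{Rigidity of the Poisson field}\label{sec:Poisson}

Unlike $S(L)$, the field $K$ has many nonlinear sets of homogeneous free generators. In this section, we show that hardly any of them span an aligned Lie algebra.

If $L$ is of type II and $\varphi \in \kk(e_0)^*$, let $\gamma_\varphi$ be the automorphism of $K$ given by $\gamma_\varphi(e_n) = \varphi^n e_n$. It preserves the Poisson bracket, since the two terms of $\{\varphi^m e_m,\varphi^n e_n\}$ involving $\varphi'$ are $\pm mn\varphi^{m+n-1}\varphi' e_me_n$.

\begin{thm}\label{thm:Poisson}
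Let $\fs \subseteq K$ be an aligned Lie subalgebra containing $\kk$ such that \eqref{eq:d} is bijective.
\begin{enumerate}
\item If $L$ is of type I, then $\fs = L \oplus \kk$.
\item If $L$ is of type II, then $\fs = \gamma_\varphi(L) \oplus \kk$ for some $\varphi \in \kk(e_0)^*$.
\end{enumerate}
\end{thm}

Until the end of the proof, $L$ is of type I or II and $\fs$ is as in the theorem. Fix a basis $\{y_a\}$ of $L$ which lifts a homogeneous basis of $G$. Note that $\delta(y_a) \geq 0$ for all $a$, with equality for at most one $a$. Write $f_a = \del f/\del y_a$, so that
$$\{f,g\} = \sum_{a,b} f_a g_b [y_a,y_b].$$
We give $\Omega$ the $K$-bilinear extension of the bracket of $L$. Differentiating, we get
\begin{equation}\label{eq:first derivative}
d\{f,g\} \in [df,dg] + \sum_a K\,df_a + \sum_b K\,dg_b.
\end{equation}
Since $df_a$ is obtained by differentiating the coefficients of $df$, we have $\delta_p(f_a) \leq \delta_p(f)$ for all $p$.

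\begin{lem}\label{lem:form}
The map $K \otimes (\fs(n)/\kk) \to K \otimes L(n)$ is bijective for all $n \geq 0$. It induces an isomorphism of graded Lie algebras over $K$
$$K \otimes \bigoplus_{n \geq 1} \fs(n)/\fs(n-1) \cong K \otimes G_{\geq 1}.$$
Furthermore, $\fs(0) = L(0) \oplus \kk$.
\end{lem}
\begin{proof}
The first statement follows from the bijectivity of \eqref{eq:d} and Lemma \ref{lem:no cancellation}, and the second then follows from \eqref{eq:first derivative}. The last statement is clear in type I.

In type II, we have $\fs(0) = \kk \oplus \kk h$ for some non-constant $h \in \kk(e_0)$. The operator $\{h,-\} = h'E$ preserves the finite-dimensional spaces $\fs(n)$. It is nonzero on one of them, since $d\fs$ spans $\Omega$. By Lemma \ref{lem:Euler}, it is not nilpotent on this space, so $h'E(g) = \lambda g$ for some $g \neq 0$ and $\lambda \in \kk^*$. By the same lemma, $\lambda/h' \in \ZZ$, so $h'$ is constant.
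\end{proof}

We measure the failure of $f \in K$ to be linear by its \emph{Hessian}
$$H(f) = \sum_a y_a \otimes df_a \in \Omega \otimes_K \Omega = K \otimes L \otimes L.$$
This is a symmetric tensor which is independent of the basis, and it vanishes if and only if $f \in L \oplus \kk$. As in Section \ref{sec:derivations}, $\delta$ denotes the total degree on tensors.

\begin{lem}\label{lem:Hessian}
Let $i,j \geq 1$ and $s \in \ZZ$. Suppose $f \in \fs(i)$ and $g \in \fs(j)$ satisfy $\delta(H(f)) \leq i+s$ and $\delta(H(g)) \leq j+s$. Then
$$\delta\bigl(H(\{f,g\}) - df \cdot H(g) + dg \cdot H(f)\bigr) < i+j+s,$$
where the dot is the adjoint action of $\Omega$ on $\Omega \otimes_K \Omega$.
\end{lem}
\begin{proof}
Write $\ell_{ab} \in K$ for the linear function $[y_a,y_b]$. Differentiate $\sum_{a,b} f_a g_b \ell_{ab}$ twice. The terms in which $\ell_{ab}$ is differentiated add up to $df \cdot H(g) - dg \cdot H(f)$, and the remaining terms are
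$$\sum_{a \neq b} \ell_{ab}\bigl(g_b H(f_a) + f_a H(g_b) + df_a \otimes dg_b + dg_b \otimes df_a\bigr).$$
We have $\delta(H(f_a)) \leq \delta(H(f)) \leq i+s$, and similarly $\delta(H(g_b)) \leq j+s$. For $a \neq b$, one of $y_a$ and $y_b$ has positive degree, say $y_a$. Then $\delta(df_a) \leq \delta(H(f)) - \delta(y_a) < i+s$, while $\delta(dg_b) \leq j$. Hence all the remaining terms have degree less than $i+j+s$.
\end{proof}

In other words, the leading part of the Hessian is a derivation, and we can apply the results of Section \ref{sec:derivations}.

\begin{prop}\label{prop:Hessian}
Suppose that $H$ does not vanish on $\fs$. Then $L$ is of type II, and there exists $q \in K^*$ such that
$$\delta\bigl(H(f) - q\,df \cdot (e_0 \otimes e_0)\bigr) < n$$
for all $n \geq 1$ and $f \in \fs(n)$.
\end{prop}
\begin{proof}
By Lemmas \ref{lem:graded} and \ref{lem:form}, the Hessian vanishes on $\fs(0)$, and for large $n$ we have
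$$\fs(n) = \fs(n-1) + \sum_{0<i<n}\{\fs(i),\fs(n-i)\}.$$
By Lemma \ref{lem:Hessian} and induction, there is an integer $s$ such that $\delta(H(f)) \leq n+s$ for all $n \geq 1$ and $f \in \fs(n)$. Take $s$ minimal. The Hessian induces maps $\fs(n)/\fs(n-1) \to K \otimes (G \otimes G)_{n+s}$, which are not all zero. By Lemmas \ref{lem:form} and \ref{lem:Hessian}, they extend to a nonzero $K$-linear derivation
$$c \colon K \otimes G_{\geq 1} \to K \otimes G \otimes G$$
of degree $s$. As $G_{\geq 1}$ is finitely generated, $c(G_{\geq 1}) \subseteq V \otimes G \otimes G$ for a finite-dimensional $\kk$-subspace $V \subseteq K$. Applying Proposition \ref{prop:tensor} to each coordinate, we find a nonzero $Q \in K \otimes (G \otimes G)_s$ such that $c(x) = x \cdot Q$.

For $f \in \fs(N)$, we have $H(f) \in K \otimes L(N) \otimes L(N)$. Therefore,
\begin{equation}\label{eq:box}
G_N \cdot Q \subseteq K \otimes G_{\leq N} \otimes G_{\leq N}.
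\end{equation}
Let $Q_{ab} \in K \otimes G_a \otimes G_b$ be a nonzero component of $Q$. For large $N$ and $x \in G_N = \WW_N$, the component of $x \cdot Q$ in $K \otimes G_{N+a} \otimes G_b$ is $(\ad_x \otimes 1)(Q_{ab})$, which is nonzero for some $x$. By \eqref{eq:box}, we get $a = 0$, and similarly $b = 0$. Hence $G_0 \neq 0$, so $L$ is of type II, $s = 0$, and $Q = q\,e_0 \otimes e_0$ for some $q \in K^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Poisson}]
If $H$ vanishes on $\fs$, then $\fs \subseteq L \oplus \kk$, and equality holds because \eqref{eq:d} is surjective. By Proposition \ref{prop:Hessian}, this is always the case in type I.

Suppose $H$ does not vanish on $\fs$, and let $q$ be as in Proposition \ref{prop:Hessian}. For large $N$, Lemma \ref{lem:form} gives an element $g_N \in \fs(N)$ such that $c_N \coloneqq \del g_N/\del e_N \neq 0$. The component of $H(g_N)$ in $e_N \otimes \Omega$ is $e_N \otimes dc_N$, and every nonzero element of $e_N \otimes \Omega$ has degree at least $N$. Hence
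\begin{equation}\label{eq:dlog}
dc_N = -Nq\,c_N\,de_0.
\end{equation}
In particular, $c_N \in \kk(e_0)$. Fix a large $N$ and let $\varphi = c_{N+1}/c_N$. Then $d\varphi = -q\varphi\,de_0$, so $c_N\varphi^{-N}$ is constant.

For $n \neq 0$ and $g \in K$, we have
$$\frac{\del}{\del e_n}\gamma_\varphi^{-1}(g) = \varphi^{-n}\gamma_\varphi^{-1}\left(\frac{\del g}{\del e_n}\right).$$
It follows that $\fs' = \gamma_\varphi^{-1}(\fs)$ also satisfies the hypotheses of the theorem, and that $\gamma_\varphi^{-1}(g_N) \in \fs'(N)$ has constant nonzero derivative with respect to $e_N$. If $H$ did not vanish on $\fs'$, this would contradict \eqref{eq:dlog} for $\fs'$. Thus $\fs' = L \oplus \kk$.
\end{proof}

\begin{cor}
If $L$ is of type I, then the group of Poisson automorphisms of the field $K$ is $(L/[L,L])^* \rtimes \Aut(L)$.
\end{cor}
\begin{proof}
Let $\fs$ be the image of $L \oplus \kk$ under a Poisson automorphism. Then \eqref{eq:d} is bijective, so it suffices to check that $\fs$ is aligned. Let $f,f' \in \fs$ satisfy $\delta_p(f) = \delta_p(f') = N > 0$, and choose $g \in \fs$ with $\delta_p(g) > N$. By \eqref{eq:first derivative}, the element $\ad_f^i\ad_{f'}^j(g)$ has degree $\delta_p(g) + (i+j)N$ at $p$, with leading coefficient a nonzero scalar multiple of $\lc_p(f)^i\lc_p(f')^j\lc_p(g)$. Since $\fs$ has linear growth, $\lc_p(f)/\lc_p(f') \in \kk$.
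\end{proof}

\section{Isomorphisms between enveloping skew fields}\label{sec:skew}

We are now ready to prove the main theorem. From here on, we take $\omega = 0$.

\begin{thm}\label{thm:skew}
Let $L$ and $L'$ be infinite-dimensional subalgebras of Krichever--Novikov algebras, and let $\psi \colon D(L') \to D(L)$ be an isomorphism. Then $L' \cong L$. If $L$ is of type I, then $\psi(y)$ has order 1 for every nonzero $y \in L'$, and $y \mapsto \sigma(\psi(y))$ is an isomorphism $L' \to L$.
\end{thm}
\begin{proof}
The Lie algebra $\g = \psi(L') \oplus \kk$ is a small generating subalgebra of $D(L)$. Let $\fs$ be its symbol algebra. If $L$ is of type I or II, then Theorem \ref{thm:Poisson} applies to $\fs$, by Theorem \ref{thm:symbols}.

Suppose first that $\fs = L \oplus \kk$, as is always the case in type I. Then every nonzero element of $\g$ has order 0 or 1. An element $u$ of order 0 is a scalar, since otherwise $u - \sigma(u) \in \g$ would have negative order. Hence taking symbols of order 1 gives an isomorphism $\g/\kk \to L$, as required.

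By symmetry, we may now assume that neither $L$ nor $L'$ is of type I. If both are of type III there is nothing to prove, so we may also assume that $L$ is of type II. Then $\fs = \gamma_\varphi(L) \oplus \kk$. As $\fs$ is graded by order, $\varphi$ is a scalar multiple of $e_0^r$ for some $r \in \ZZ$. We have already dealt with $r = 0$, so suppose $r \neq 0$.

The order induces a filtration on $L' \cong \g/\kk$, which is separated because the order of $u + \lambda$ drops for at most one $\lambda \in \kk$. Its associated graded algebra is $\fs/\kk \cong L$, and the basis elements $e_n \in L$ lie in the distinct orders $rn+1$. Thus each nonzero $y \in L'$ has a leading term $\overline{y} \in \kk^* e_{\mu(y)}$ for some integer $\mu(y)$. Elements with distinct values of $\mu$ are linearly independent, and
\begin{equation}\label{eq:leading terms}
\overline{[y,y']} = [\overline{y},\overline{y'}] \qquad \text{whenever } \mu(y) \neq \mu(y').
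\end{equation}

By Lemma \ref{lem:types}, $L'$ has a basis of elements $e'_n$, including $e'_0$, with $[e'_m,e'_n] = (n-m)e'_{m+n}$. Suppose $m \coloneqq \mu(e'_0) \neq 0$. Since $e_{jm} \in L$ for large $j$, we can choose $y \in L'$ with $\mu(y) = jm$ and $j \geq 2$. By \eqref{eq:leading terms}, the elements $\ad_{e'_0}^i(y)$ are linearly independent. This is impossible, as $\ad_{e'_0}$ is diagonalisable.

Hence $\overline{e'_0} = \lambda e_0$ for some $\lambda \in \kk^*$. The derivation $\ad_{e'_0}$ therefore preserves the filtration and induces $\lambda\ad_{e_0}$ on $L$, so $\lambda\mu(e'_n) = n$ for all $n$. The basis elements $e'_n$ thus have distinct values of $\mu$, and so their leading terms form a basis of $L$. By \eqref{eq:leading terms}, the map $e'_n \mapsto \overline{e'_n}$ is an isomorphism of Lie algebras.
\end{proof}

The statement about curves in Theorem \ref{thm:intro skew} follows, since smooth affine varieties with isomorphic Lie algebras of vector fields are isomorphic \cite{Grabowski, Siebert}.

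\begin{rem}
The case $r \neq 0$ does occur. In type II, formal conjugation by the Gamma function of $e_0$ gives an automorphism of $D(L)$ which fixes $e_0$ and sends $e_n$ to $e_n\,e_0(e_0+1)\cdots(e_0+n-1)$ for $n \geq 1$. The last statement of Theorem \ref{thm:skew} therefore fails in type II.
\end{rem}

\section{The one-sided Witt algebra}\label{sec:one-sided}

We finish with the Lie algebra excluded from Theorem \ref{thm:enveloping}. For $q \in \kk[\del]$, the derivation $\ad_q$ of $U(\W)$ is the product of $\ad_\del$ with an operator commuting with it, so it is locally nilpotent. For $a \in \kk^*$, let $\rho_a$ be the automorphism given by $\rho_a(e_n) = a^n e_n$.

\begin{thm}\label{thm:one-sided}
Every automorphism of $U(\W)$ can be written uniquely as $\exp(\ad_q) \circ \rho_a$ with $q \in \del\kk[\del]$ and $a \in \kk^*$. Thus $\Aut(U(\W)) \cong \del\kk[\del] \rtimes \kk^*$.
\end{thm}

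As in Dixmier's treatment of the Weyl algebra \cite{Dixmier}, we first determine the locally finite elements.

\begin{lem}\label{lem:locally finite}
Let $u \in U(\W)$. If $\ad_u$ is locally finite, then $u \in \kk e_0 + \kk[\del]$. If $\ad_u$ is locally nilpotent, then $u \in \kk[\del]$.
\end{lem}
\begin{proof}
Suppose that some ordered monomial of $u$ involves an $e_n$ with $n \geq 1$. Give $e_n$ the weight $1 + T\max(n,0)$, where $T \geq 1$. The associated graded algebra is a polynomial ring, with a Poisson bracket satisfying $\{e_m,e_n\} = (n-m)e_{m+n}$ for $m,n \geq 0$ and $\{e_{-1},e_n\} = 0$ for $n \geq 1$. For large $T$, the highest variable $e_N$ in the leading form $f$ of $u$ has $N \geq 1$. If a polynomial $g$ has highest variable $e_M$ with $M > N$, then $\{f,g\}$ has highest variable $e_{M+N}$. Hence the elements $\ad_u^j(e_{N+1})$ are linearly independent, and $\ad_u$ is not locally finite.

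We may therefore assume that $u$ is a linear combination of monomials $\del^a e_0^m$. We order these first by $m$ and then by $a$. Since $e_0\del = \del(e_0 - 1)$, we have
$$[\del^a e_0^m,\del^b e_0^\ell] = (a\ell - bm)\,\del^{a+b}e_0^{m+\ell-1} + \text{lower terms}.$$
Suppose $u$ has leading monomial $\del^a e_0^m$ with $m \geq 1$. By induction, $\ad_u^j(\del)$ has leading monomial $\del^{1+ja}e_0^{j(m-1)}$, as the coefficient $a\ell - bm$ at this step is $-(ja+m) \neq 0$. Local finiteness forces $(a,m) = (0,1)$, which proves the first statement. The second follows because $[\lambda e_0 + q,\del] = -\lambda\del$ for $q \in \kk[\del]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one-sided}]
Let $\psi$ be an automorphism. It preserves the augmentation, which is the only character of $U(\W)$. By Lemma \ref{lem:locally finite}, $\psi$ restricts to an automorphism of $\kk[\del]$, so $\psi(\del) \in \kk^*\del$. The same lemma and the relation $[\del,e_0] = \del$ give $\psi(e_0) \in e_0 + \del\kk[\del]$. Now, $\exp(\ad_q)$ fixes $\del$ and sends $e_0$ to $e_0 + \del q'$. Hence there is a unique pair $(q,a)$ such that $\exp(\ad_q) \circ \rho_a$ agrees with $\psi$ on $\del$ and $e_0$.

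It remains to show that $\psi$ is the identity if it fixes $\del$ and $e_0$. In this case, $\psi(e_n)$ is an eigenvector of $\ad_{e_0}$ with eigenvalue $n$. The symbol algebra $\fs$ of $\psi(\W) \oplus \kk$ is therefore spanned by $1$, $\del$, $e_0$, and eigenvectors of $\{e_0,-\}$ with positive eigenvalues. There are no such eigenvectors in $\kk[\del,e_0]$, so $\fs(0) = \fs \cap \kk[\del,e_0]$ is spanned by $1$, $\del$, and $e_0$.

By Lemma \ref{lem:polynomial}, we have $\psi(\W) \subseteq \W \oplus \kk$, so $\psi(e_n) \in \kk e_n$ for all $n$. The relations $[\del,e_n] = (n+1)e_{n-1}$ now show that $\psi(e_n) = e_n$.
\end{proof}

Two questions are left open. We do not know whether $U(\W)$ determines $\W$ among all Lie algebras, although by Theorem \ref{thm:skew} it does so among subalgebras of Krichever--Novikov algebras. We also do not know whether, for $L$ of type I, every automorphism of $D(L)$ is the composite of an inner automorphism and an automorphism of $U(L)$.

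\end{document}
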